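\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\{0,1\}}
\newcommand{\eps}{\varepsilon}
\newcommand{\sosdeg}{\textrm{sos-deg}}

\begin{document}
\title{A short proof of tight sum-of-squares degree bounds\\ for symmetric quadratic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Lee, Prakash, de Wolf, and Yuen bounded the degree that a sum of squares needs to approximate $f_k(x)=(|x|-k)(|x|-k-1)$ pointwise on $\B^n$. We give a short proof of their theorem whose only outside ingredient is Markov's inequality for polynomials. The lower bound substitutes $2\times2$ projections for the variables, and the upper bound is an induction on $k$. The induction represents $f_k$ exactly, so the degree is $\Theta(\sqrt{k(n-k)})$ for every error $0\le\eps\le1/50$. This removes the dependence on $\eps$ from the original upper bound, and a factor $\log n$ from the exact bound of Kurpisz, Potechin, and Wirth.
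\end{abstract}

\section{Introduction}

\subsection{Sums of squares on the boolean hypercube}

Writing a function $f:\B^n\to\R_+$ as $p_1^2+\cdots+p_r^2$ certifies that it is nonnegative. We denote by $\sosdeg(f)$ the least $d$ for which this is possible on $\B^n$ with real polynomials $p_j$ of degree at most $d$. If the sum only has to be within $\eps$ of $f$ at each point, the least such $d$ is denoted by $\sosdeg_\eps(f,\ell_\infty)$.

Let $|x|=x_1+\cdots+x_n$. The functions
\[
f_k(x)=(|x|-k)(|x|-k-1)
\]
are nonnegative on the hypercube only because $|x|$ is an integer, and so they test how well sums of squares capture integrality. They arise in Grigoriev's lower bound for knapsack~\cite{Gri01} and in lower bounds on the size of semidefinite programs~\cite{LRS15}.

Kaniewski, Lee, and de Wolf~\cite{KLW15} showed that $\sosdeg(f_1)=\Omega(\sqrt n)$. The main theorem of Lee, Prakash, de Wolf, and Yuen~\cite[Theorem~1.1]{LPWY16} covers all $1\le k\le n-2$ and $0<\eps<1/50$:
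\begin{equation}\label{eq:old}
\Omega\big(\sqrt{k(n-k)}\big)\le\sosdeg_\eps(f_k,\ell_\infty)\le O\big(\sqrt{k(n-k)}+\sqrt{n\log(1/\eps)}\big).
\end{equation}
Their lower bound combines Blekherman's decomposition of symmetric sums of squares, a lemma of Paturi~\cite{Pat92}, and a case analysis. Their upper bound comes from a quantum algorithm built from three variants of Grover search. They expected the term $\sqrt{n\log(1/\eps)}$ to be necessary. Kurpisz, Potechin, and Wirth~\cite{KPW21} disproved this by showing that $\sosdeg(f_k)=O(\sqrt{nk}\log n)$ for $1\le k<n/2$. That bound does not imply the upper bound in~\eqref{eq:old}, because of the logarithm.

\subsection{Our results}

We prove~\eqref{eq:old} in the following stronger form.

\begin{theorem}\label{thm:main}
For all integers $1\le k\le n-2$ and all $0\le\eps\le1/50$,
\[
\tfrac1{80}\sqrt{k(n-k)}\;\le\;\sosdeg_\eps(f_k,\ell_\infty)\;\le\;\sosdeg(f_k)\;\le\;10\sqrt{k(n-k)}.
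\]
\end{theorem}

To our knowledge the last inequality is new, even up to the constant. The results of~\cite{LPWY16} on $\ell_1$-approximation and on knapsack refutations are separate from~\eqref{eq:old} and are not treated here.

For the lower bound, view a sum of squares that approximates $f_k$ as the squared length of a vector $P(x)$. This vector nearly vanishes at weights $k$ and $k+1$ but not at weight $k+2$, so it has large second differences there. On the other hand, its length grows at most linearly in the distance from weight $k$. We substitute a one-parameter family of commuting projections for the variables. This turns the two observations into a univariate polynomial that drops by a constant factor on an interval of length $O(1/(k(n-k)))$, and Markov's inequality bounds its degree from below. The last step follows the argument of~\cite{KLW15} for $k=1$. The substitution is inspired by Aaronson, Ben-David, Kothari, Rao, and Tal~\cite{ABKRT21}, who bound spectral sensitivity by viewing multiplication by a polynomial in the Hadamard basis. Related spectral and trigonometric arguments appear in~\cite{PP26}.

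For the upper bound, note that $|x|f_k(x)$ is a combination of copies of $f_{k-1}$ on $n-1$ variables. This is a one-step version of the strategy of~\cite{LPWY16}, which locates $k$ ones and then samples from the remaining bits. We show that the factor $|x|$ can be removed \emph{exactly}, at a cost of $O(\sqrt{n/k})$ in degree. As in~\cite{KPW21}, the tools are Chebyshev polynomials and univariate polynomials that are nonnegative on $[0,n]$. Their certificate is built all at once, whereas ours lowers $k$ one unit at a time, and this reduces the estimates to a single line.

\subsection{Application to quantum query complexity}

By~\cite{KLW15}, $\sosdeg(f)$ equals the number of quantum queries needed to produce a nonnegative output whose expectation is $f(x)$. Theorem~\ref{thm:main} therefore determines this complexity for $f_k$ up to a constant factor. Our proofs do not use this equivalence.

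\subsection{Organization}

Sections~\ref{sec:prelim} and~\ref{sec:lower} contain the lower bound, and Section~\ref{sec:upper} contains the upper bound. Section~\ref{sec:future} lists two questions.

\section{Sum-of-squares degree of $f_k$}

\begin{remark}\label{rem:flip}
Complementing all bits preserves degrees and exchanges $f_k$ with $f_\ell$, where $\ell=n-1-k$. If $(n-1)/2<k\le n-2$, then $1\le\ell\le(n-1)/2$, and $\ell(n-\ell)=(k+1)(n-k-1)$ lies between $k(n-k)/2$ and $k(n-k)$. So it is enough to treat $k\le(n-1)/2$, at the price of a factor $\sqrt2$ in the lower bound.
\end{remark}

\subsection{Lower bound preliminaries}\label{sec:prelim}

All norms are Euclidean. Markov's inequality (see~\cite{Riv69}) says that a real polynomial $q$ of degree at most $d$ satisfies $\max_{[0,1]}|q'|\le2d^2\max_{[0,1]}|q|$. Applying it to the component of $\Psi$ in the direction $\Psi(a)-\Psi(b)$ gives the following version for vectors.

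\begin{fact}[Markov]\label{fact:markov}
Let $\Psi(s)$ be a vector of real polynomials of degree at most $d$. For all $a,b\in[0,1]$,
\[
\|\Psi(a)-\Psi(b)\|\le2d^2\,|a-b|\max_{s\in[0,1]}\|\Psi(s)\|.
\]
\end{fact}

For $s\in[0,1]$, consider the orthogonal projection
\[
Q=\begin{pmatrix}s&\sqrt{s(1-s)}\\ \sqrt{s(1-s)}&1-s\end{pmatrix},
\]
with rows and columns indexed by $0,1$. Let $Q_i$ act as $Q$ on the $i$th factor of $(\R^2)^{\otimes n}$ and as the identity on the others. The $Q_i$ commute, and their rows and columns are indexed by $\B^n$. For a polynomial $p$ in $n$ variables we write
\[
p[s]=p(Q_1,\ldots,Q_n).
\]
Thus $p[0]$ is the diagonal matrix of the values of $p$ on the hypercube. We need two properties of this substitution. The first is that it preserves inequalities.

\begin{lemma}\label{lem:order}
If $\sum_jp_j(x)^2\le g(x)^2$ on $\B^n$, then $\sum_j\|p_j[s]v\|^2\le\|g[s]v\|^2$ for every vector $v$.
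\end{lemma}

\begin{proof}
The $Q_i$ have a common orthonormal eigenbasis. On each basis vector their eigenvalues form a point $z\in\B^n$, and $p[s]$ acts as the scalar $p(z)$. Expand $v$ in this basis.
\end{proof}

The second is that it detects second differences. Let $e_a$ be the $a$th standard basis vector of $\R^n$.

\begin{lemma}\label{lem:entry}
Let $p$ be multilinear of degree at most $d$, and let $x,y\in\B^n$ satisfy $|y|=|x|+2$. The entry $p[s]_{y,x}$ is a polynomial in $s$ of degree at most $d$ with no constant term. Its coefficient of $s$ is
\begin{equation}\label{eq:second}
p(y)-p(y-e_a)-p(y-e_b)+p(y-e_a-e_b)
\end{equation}
if $x=y-e_a-e_b$ for some $a\ne b$, and is zero otherwise.
\end{lemma}

\begin{proof}
By linearity, let $p$ be the product of the variables indexed by a set $S$. The strings $x$ and $y$ differ in $2m$ positions for some $m\ge1$. The entry is zero unless $S$ contains all these positions, in which case it equals
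\[
\prod_{i\in S}Q_{y_i,x_i}=\big(s(1-s)\big)^m s^\alpha(1-s)^\beta.
\]
Here $\alpha$ and $\beta$ count the $i\in S$ with $x_i=y_i=0$ and with $x_i=y_i=1$, respectively. This polynomial has degree $|S|$ and is divisible by $s$. Its coefficient of $s$ is $1$ if $m=1$ and $\alpha=0$, and is $0$ otherwise. So the coefficient is nonzero exactly when $x=y-e_a-e_b$ and $\{a,b\}\subseteq S\subseteq\{i:y_i=1\}$. For our monomial, \eqref{eq:second} is $1$ when these two inclusions hold, and $0$ otherwise.
\end{proof}

\subsection{Lower bound for $\ell_\infty$-approximate sos degree}\label{sec:lower}

\begin{theorem}\label{thm:lower}
If $1\le k\le(n-1)/2$, then $\sosdeg_{1/50}(f_k,\ell_\infty)\ge\sqrt{k(n-k)/3000}$.
\end{theorem}

\begin{proof}
Let $P=(p_1,\ldots,p_r)$ be a vector of polynomials of degree at most $d$ such that $\|P(x)\|^2$ is within $1/50$ of $f_k(x)$ on $\B^n$. We may take the $p_j$ to be multilinear. Put $g(x)=|x|-k-\frac12$, so that $f_k=g^2-\frac14$. We use only the following three properties of $P$.
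\begin{enumerate}
\item $\|P(x)\|^2\le g(x)^2$ for all $x\in\B^n$.
\item $\|P(x)\|\le\sqrt{1/50}$ if $|x|\in\{k,k+1\}$.
\item $\|P(x)\|\ge\sqrt{99/50}$ if $|x|=k+2$.
\end{enumerate}
Define $L>0$ by $L^2=\binom{k+2}2\binom{n-k}2$. Then
\begin{equation}\label{eq:L}
(n-2k)^2\le\tfrac23L^2\qquad\text{and}\qquad k(n-k)\le2L.
\end{equation}
The first inequality holds because $(n-2k)^2\le2\binom{n-k}2$ and $\binom{k+2}2\ge3$. The second holds because $4L^2$ is the product of $(k+2)(n-k)$ and $(k+1)(n-k-1)$, each of which is at least $k(n-k)$.

Let $v$ be the unit vector with entry $\binom nk^{-1/2}$ at each string of weight $k$, and $0$ elsewhere. For each $y$ of weight $k+2$, set
\[
\Psi_y(s)=\frac1s\big((p_1[s]v)_y,\ldots,(p_r[s]v)_y\big),
\]
and let $\Psi(s)$ be the concatenation of these vectors. By Lemma~\ref{lem:entry}, the coordinates of $\Psi$ are polynomials in $s$ of degree less than $d$.

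\medskip\noindent\emph{$\Psi$ is large at $0$.}
By Lemma~\ref{lem:entry},
\[
\Psi_y(0)=\binom nk^{-1/2}\sum_{a<b:\;y_a=y_b=1}\big(P(y)-P(y-e_a)-P(y-e_b)+P(y-e_a-e_b)\big).
\]
The sum equals $\binom{k+2}2P(y)$ plus $3\binom{k+2}2$ vectors of length at most $\sqrt{1/50}$, by property~2. By property~3 its length is at least $\binom{k+2}2(\sqrt{99}-3)/\sqrt{50}\ge0.98\binom{k+2}2$. Summing the squares over $y$ and using $\binom n{k+2}\binom{k+2}2=\binom nk\binom{n-k}2$, we get
\begin{equation}\label{eq:large}
\|\Psi(0)\|\ge0.98L.
\end{equation}

\medskip\noindent\emph{$\Psi$ is smaller away from $0$.}
Property~1 and Lemma~\ref{lem:order} give $\|s\Psi(s)\|\le\|g[s]v\|$. The matrix $\sum_iQ_i$ has diagonal entries $|x|+(n-2|x|)s$. Its off-diagonal part is $\sqrt{s(1-s)}\,A$, where $A$ is the adjacency matrix of the hypercube. Hence
\[
g[s]v=\big((n-2k)s-\tfrac12\big)v+\sqrt{s(1-s)}\,Av.
\]
The vector $Av$ is supported on weights $k\pm1$, so it is orthogonal to $v$, and
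\[
\|Av\|^2=\frac{(k+1)^2\binom n{k+1}+(n-k+1)^2\binom n{k-1}}{\binom nk}=2k(n-k)+n\le4k(n-k).
\]
Together with~\eqref{eq:L}, this gives $\|\Psi(s)\|^2\le\frac23L^2+\frac1{4s^2}+\frac{8L}s$ for $0<s\le1$. Put $s_0=60/L$. Since $\frac23+\frac1{14400}+\frac2{15}<0.81$, we obtain
\begin{equation}\label{eq:small}
\|\Psi(s)\|\le0.9L\qquad\text{for }s_0\le s\le1.
\end{equation}

\medskip\noindent\emph{The degree bound.}
We claim that $d^2\ge L/1500$, which proves the theorem by~\eqref{eq:L}. As $\Psi\ne0$ we have $d\ge1$, so the claim is clear if $L<60$. Otherwise $s_0\le1$. Let $M$ be the maximum of $\|\Psi\|$ on $[0,1]$. By~\eqref{eq:large} and~\eqref{eq:small}, it is attained at some $s_1<s_0$, and $\|\Psi(s_0)\|\le0.92M$. Fact~\ref{fact:markov} now gives
\[
0.08M\le\|\Psi(s_1)-\Psi(s_0)\|\le2d^2s_0M,
\]
that is, $d^2\ge L/1500$.
\end{proof}

\subsection{Upper bound for exact sos degree}\label{sec:upper}

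The sos degree of a sum is at most the largest sos degree of a summand. The sos degree of a product is at most the sum of the sos degrees of the factors. We also use the following standard observation.

\begin{fact}\label{fact:interval}
If a univariate polynomial $S$ is nonnegative on $[0,n]$, then $\sosdeg(S(|x|))\le\deg S$.
\end{fact}

\begin{proof}
Roots of $S$ in $(0,n)$ have even multiplicity. So $S(t)$ is a nonnegative constant times a product of factors $t+a$ and $n-t+a$ with $a\ge0$, and factors $(t-a)^2+b^2$. At $t=|x|$ each factor has sos degree at most $1$, because $|x|=\sum_ix_i^2$ and $n-|x|=\sum_i(1-x_i)^2$ on the hypercube.
\end{proof}

Write $F_k(t)=(t-k)(t-k-1)$. The next lemma is what lets us remove a factor $|x|$.

\begin{lemma}\label{lem:divide}
Let $1\le k<n$ and $D=\lceil\sqrt{n/k}\,\rceil$. There are polynomials $Z$ and $S$, of degrees at most $D-1$ and $2D-1$, such that $S\ge0$ on $[0,n]$ and
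\begin{equation}\label{eq:one}
1=\frac{F_k(t)Z(t)^2}{k(k+1)}+t\,S(t).
\end{equation}
\end{lemma}

\begin{proof}
We take $Z$ to be the Fej\'er kernel: for $t=n\sin^2\theta$, let
\[
Z(t)=\frac{\sin^2(D\theta)}{D^2\sin^2\theta}=\frac{n\,\big(1-T_D(1-2t/n)\big)}{2D^2t},
\]
where $T_D$ is the Chebyshev polynomial defined by $T_D(\cos\phi)=\cos D\phi$. This is a polynomial of degree $D-1$ with $Z(0)=1$. On $[0,n]$ we have $0\le Z(t)\le1$, because $|\sin D\theta|\le D|\sin\theta|$. We also have $tZ(t)\le n/D^2\le k$.

Now $F_k(t)=k(k+1)+t(t-2k-1)$ is at most $k(k+1)$ for $0\le t\le2k+1$, and at most $t^2$ for larger $t$. Therefore
\[
F_k(t)Z(t)^2\le\max\{k(k+1)Z(t)^2,\;t^2Z(t)^2\}\le k(k+1)\qquad\text{on }[0,n],
\]
with equality at $t=0$. So $1-F_kZ^2/(k(k+1))$ is nonnegative on $[0,n]$ and divisible by $t$. Let $S$ be the quotient.
\end{proof}

\begin{theorem}\label{thm:upper}
For all $0\le k<n$ we have $\sosdeg(f_k)\le2+2k+4\sqrt{kn}$.
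\end{theorem}

\begin{proof}
Let $\sigma(k,n)$ be the sos degree of $f_k$ on $n$ variables. Since $f_0(x)=\sum_{i\ne j}(x_ix_j)^2$ on the hypercube, $\sigma(0,n)\le2$.

Let $k\ge1$, and let $x_{-i}$ be $x$ with its $i$th bit deleted. If $x_i=1$ then $f_k(x)=f_{k-1}(x_{-i})$, so $|x|f_k(x)=\sum_ix_i^2f_{k-1}(x_{-i})$. Multiplying~\eqref{eq:one} by $F_k(t)$ and setting $t=|x|$ gives
\[
f_k(x)=\frac{\big(f_k(x)Z(|x|)\big)^2}{k(k+1)}+S(|x|)\sum_{i=1}^nx_i^2\,f_{k-1}(x_{-i}).
\]
The first term is the square of a polynomial of degree at most $D+1\le2D$. By Fact~\ref{fact:interval}, the second has sos degree at most $(2D-1)+1+\sigma(k-1,n-1)$. Hence
\[
\sigma(k,n)\le\sigma(k-1,n-1)+2\big\lceil\sqrt{n/k}\,\big\rceil.
\]
Iterating, $\sigma(k,n)\le2+2\sum_{j=1}^k\big(1+\sqrt{n/j}\big)\le2+2k+4\sqrt{kn}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The middle inequality holds by definition. The lower bound follows from Theorem~\ref{thm:lower} and Remark~\ref{rem:flip}, since $\sqrt{6000}<80$. For the upper bound, Remark~\ref{rem:flip} lets us assume $k\le(n-1)/2$. Put $R=\sqrt{k(n-k)}$. Then $R\ge\sqrt2$, $k\le R$, and $\sqrt{kn}\le\sqrt2R$. So Theorem~\ref{thm:upper} gives $\sosdeg(f_k)\le(2+5\sqrt2)R\le10R$.
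\end{proof}

\section{Future work}\label{sec:future}

\begin{itemize}
\item At error $1/4$ the degree drops to at most $1$, as the square $(|x|-k-\frac12)^2$ shows. Does the lower bound $\Omega(\sqrt{k(n-k)})$ hold for every fixed $\eps<1/4$?
\item Can the induction of Section~\ref{sec:upper} give tight certificates for symmetric functions of higher degree?
\end{itemize}

\begin{thebibliography}{ABKRT21}

\bibitem[ABKRT21]{ABKRT21}
S.~Aaronson, S.~Ben-David, R.~Kothari, S.~Rao, and A.~Tal.
Degree vs.\ approximate degree and quantum implications of Huang's sensitivity theorem.
In \emph{Proc.\ STOC}, 2021. arXiv:2010.12629.

\bibitem[Gri01]{Gri01}
D.~Grigoriev.
Complexity of Positivstellensatz proofs for the knapsack.
\emph{Computational Complexity}, 10(2):139--154, 2001.

\bibitem[KLW15]{KLW15}
J.~Kaniewski, T.~Lee, and R.~de Wolf.
Query complexity in expectation.
In \emph{Proc.\ ICALP}, 2015. arXiv:1411.7280.

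\bibitem[KPW21]{KPW21}
A.~Kurpisz, A.~Potechin, and E.~S. Wirth.
SoS certification for symmetric quadratic functions and its connection to constrained Boolean hypercube optimization.
In \emph{Proc.\ ICALP}, 2021. arXiv:2107.04100.

\bibitem[LPWY16]{LPWY16}
T.~Lee, A.~Prakash, R.~de Wolf, and H.~Yuen.
On the sum-of-squares degree of symmetric quadratic functions.
In \emph{Proc.\ CCC}, LIPIcs 50, pages 17:1--17:31, 2016. arXiv:1601.02311.

\bibitem[LRS15]{LRS15}
J.~R. Lee, P.~Raghavendra, and D.~Steurer.
Lower bounds on the size of semidefinite programming relaxations.
In \emph{Proc.\ STOC}, 2015. arXiv:1411.6317.

\bibitem[Pat92]{Pat92}
R.~Paturi.
On the degree of polynomials that approximate symmetric Boolean functions.
In \emph{Proc.\ STOC}, pages 468--474, 1992.

\bibitem[PP26]{PP26}
S.~Pednekar and S.~Podder.
A general composition theorem for approximate degree.
arXiv:2609.30139, 2026.

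\bibitem[Riv69]{Riv69}
T.~J. Rivlin.
\emph{An Introduction to the Approximation of Functions}.
Blaisdell, 1969.

\end{thebibliography}
\end{document}
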